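# Finite Rokhlin dimension with commuting towers: a sharp K-theoretic obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirshberg and Phillips proved that no nontrivial compact Lie group acts on $\mathcal Z$ or $\mathcal O_\infty$ with finite Rokhlin dimension with commuting towers, and that the same holds for certain groups and UHF algebras. We extend their theorem to an obstruction valid for every separable unital C\*-algebra, and we prove converses. In particular, a unital UCT Kirchberg algebra with finitely generated K-theory admits such an action of a finite group $G$ if and only if $|G|$ divides $\operatorname{rank}K_0-\operatorname{rank}K_1$. For groups of prime order we determine exactly which actions on K-theory occur, with no finiteness assumption. We also characterize finite Rokhlin dimension with commuting towers on Kirchberg algebras in terms of $KK^G$.

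## 1. Introduction

All C\*-algebras are separable, and compact Lie groups may be disconnected or finite. We write $R(G)$ for the representation ring and $I(G)$ for its augmentation ideal.

Let $\alpha$ be an action of a compact Lie group $G$ on a unital C\*-algebra $A$, and let $X$ be a compact free $G$-space. Then $\alpha$ has the *$X$-Rokhlin property* if there is a net of unital completely positive maps $C(X)\to A$ which is, pointwise in norm, asymptotically multiplicative, asymptotically central, and asymptotically equivariant uniformly over $G$.

The Rokhlin dimension with commuting towers satisfies $\dim^c_{\rm Rok}(\alpha)\le d$ exactly when $\alpha$ has the $X$-Rokhlin property for the join $X=G^{*(d+1)}$ [HP2, §2]. Every compact free $G$-space maps equivariantly to such a join. So $\dim^c_{\rm Rok}(\alpha)<\infty$ if and only if $\alpha$ has the $X$-Rokhlin property for some $X$. This condition passes to closed subgroups.

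### 1.1. Previous results

The main theorem of Hirshberg and Phillips [HP1, Theorem 4.6] excludes actions with $\dim^c_{\rm Rok}<\infty$ in two cases:

- $G\neq1$, and $A=\mathcal Z$ or $\mathcal O_\infty$;
- $G$ has an element of prime order $p$, and $A=D$ or $D\otimes\mathcal O_\infty$ for a UHF algebra $D$ whose supernatural number is prime to $p$.

Their proof starts from the implication [HP1, Corollary 4.2]
$$\dim^c_{\rm Rok}(\alpha)<\infty\ \Longrightarrow\ I(G)^kK^G_*(A)=0\ \text{ for some }k. \tag{1.1}$$
It then uses strong self-absorption to deform the action to the trivial one, which confines it to special algebras.

The strongest related results I know are the following.

- Groups of positive dimension have no such actions on UHF algebras [HP1, Theorem 4.9]. Gardella [Ga] extended this to unital algebras with exactly one vanishing K-group.
- Arano and Kubota [AK1, §2] showed that if $\dim^c_{\rm Rok}(\alpha)<\infty$, then $A\to C(G^{*j})\otimes A$ has a left inverse in $KK^G$ for some $j$.
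- For finite $G$ and $M_{|G|^\infty}$-absorbing $A$, finiteness of $\dim^c_{\rm Rok}$ implies the Rokhlin property (Gardella and Lupini [GL]; see also Szabó [Sz]).
- The value $2$ occurs for a finite group action on a simple algebra [GHS], and so do arbitrarily large finite values [HP2].
- For dimension zero, Izumi [Iz] determined the possible K-theory modules of finite group actions on UCT Kirchberg algebras. They are the completely cohomologically trivial modules.

Hirshberg and Phillips ask which values of $\dim^c_{\rm Rok}$ occur for a given pair $(A,G)$ [HP2, Question 1.1]. We give necessary and sufficient conditions for some finite value to occur.

### 1.2. New results

For a finite group $G$ and a $G$-module $M$, the Tate groups $\hat H^{-1}(G,M)$ and $\hat H^0(G,M)$ are the kernel and cokernel of the norm map $\sum_g g\colon M_G\to M^G$. For a pair of modules $M_*=(M_0,M_1)$, put
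$$T^{\rm ev}(G,M_*)=\hat H^0(G,M_0)\oplus\hat H^{-1}(G,M_1),\qquad T^{\rm odd}(G,M_*)=\hat H^0(G,M_1)\oplus\hat H^{-1}(G,M_0).$$
Write $M[n]=\{m\in M:nm=0\}$. For a prime $p$ and $i\in\mathbb Z/2$, define the mod $p$ Betti numbers
$$b_i^p(A)=\dim_{\mathbb F_p}K_i(A)/pK_i(A)+\dim_{\mathbb F_p}K_{i+1}(A)[p].$$
Orders and dimensions may equal $\infty$. If $K_*(A)$ is finitely generated, put $\chi(A)=\operatorname{rank}K_0(A)-\operatorname{rank}K_1(A)$.

**Theorem A.** *Let $\alpha$ be an action of a compact Lie group $G$ on a unital C\*-algebra $A$ with $\dim^c_{\rm Rok}(\alpha)<\infty$.*

1. *For every finite cyclic subgroup $\Gamma\le G$, we have $|T^{\rm ev}(\Gamma,K_*(A))|=|T^{\rm odd}(\Gamma,K_*(A))|$.*
2. *If an element of prime order $p$ acts trivially on $K_*(A)$, then $b^p_0(A)=b_1^p(A)$. If $\dim G>0$, this equality holds for all $p$.*
3. *If $b^p_0(A)$ and $b^p_1(A)$ are finite, then the order of every finite $p$-subgroup of $G$ divides $b^p_0(A)-b^p_1(A)$.*
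4. *If $K_*(A)$ is finitely generated, then every $g\ne1$ of finite order has the same trace on $K_0(A)\otimes\mathbb Q$ as on $K_1(A)\otimes\mathbb Q$. The order of every finite subgroup of $G$ divides $\chi(A)$.*

In every case of [HP1, Theorem 4.6] there is an element of prime order $p$ with $(b_0^p,b_1^p)=(1,0)$. That theorem is therefore a special case of part (3). The next result shows that the new obstructions are sharp.

**Theorem B.** *Let $G$ be a finite group and $A$ a unital UCT Kirchberg algebra.*

1. *Suppose $K_*(A)$ is finitely generated. Then $A$ admits a $G$-action with $\dim^c_{\rm Rok}<\infty$ if and only if $|G|$ divides $\chi(A)$.*
2. *Suppose $|G|$ is prime. A given action of $G$ on $(K_0(A),[1],K_1(A))$ is induced by an action on $A$ with $\dim^c_{\rm Rok}<\infty$ if and only if $|T^{\rm ev}(G,K_*(A))|=|T^{\rm odd}(G,K_*(A))|$.*
3. *Suppose $K_*(A)[p]$ is finite for each prime $p$ with $p^2$ dividing $|G|$. Then $A$ admits a $G$-action with $\dim^c_{\rm Rok}<\infty$ that is trivial on $K_*(A)$ if and only if $b_0^p(A)=b_1^p(A)$ for all primes $p$ dividing $|G|$.*

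*In each case the action, when it exists, can be chosen with $\dim^c_{\rm Rok}\le d(G)$, where $d(G)$ depends only on $G$.*

The existence proof uses a converse to the bivariant form of (1.1). It concerns the *isometrically shift-absorbing* actions of Gabe and Szabó [GS]. For a finite group acting on a Kirchberg algebra, these are exactly the pointwise outer actions.

**Theorem C.** *Let $\alpha$ be an isometrically shift-absorbing action of a compact Lie group $G$ on a unital Kirchberg algebra $A$. Then $\dim^c_{\rm Rok}(\alpha)<\infty$ if and only if $I(G)^kKK^G(A,A)=0$ for some $k$. In that case $\dim^c_{\rm Rok}(\alpha)$ is bounded in terms of $G$ and $k$ alone.*

The "only if" direction of Theorem C follows from [AK1]. The new content is the converse.

**Corollary D.**

1. *Let $G$ be finite and $D$ a UHF algebra. Then $D$, or $D\otimes\mathcal O_\infty$, admits a $G$-action with $\dim^c_{\rm Rok}<\infty$ if and only if $D\cong D\otimes M_{|G|^\infty}$. Every finite group action on these algebras has $\dim^c_{\rm Rok}\in\{0,\infty\}$.*
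2. *No nontrivial compact Lie group acts with $\dim^c_{\rm Rok}<\infty$ on a unital C\*-algebra with finitely generated K-theory and $\chi=\pm1$.*
3. *Every finite group $G$ acts with $\dim^c_{\rm Rok}\le d(G)$ on every $\mathcal O_m$ with $2\le m<\infty$, and on every simple purely infinite Cuntz–Krieger algebra.*

By contrast with (3), a Rokhlin action on $\mathcal O_m$ requires $|G|$ to be prime to $m-1$.

No analogue of Theorem B is claimed for groups of positive dimension. I do not know whether the finiteness hypothesis in B(3), which is vacuous for squarefree $|G|$, can be removed.

## 2. The obstruction

The argument is a noncommutative version of the use of Tate cohomology in Smith theory.

Let a cyclic group $\Gamma$ of order $m\ge2$ act on $A$. Identify $\Gamma$ with the $m$-th roots of unity, acting on $\mathbb C$ by rotation, and let $g=e^{2\pi i/m}$. For $t\in\mathbb Z/2$, put
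$$M_t=K_t(A),\qquad D_t=K_t^\Gamma(A),\qquad E_t=K_t^\Gamma(C(\mathbb T)\otimes A).$$

**Lemma 2.1.** *There is an exact sequence*
$$D_t\xrightarrow{x}D_t\xrightarrow{j}E_t\xrightarrow{k}D_{t+1}\xrightarrow{x}D_{t+1}$$
*in which $x$ is multiplication by an element of $I(\Gamma)$. There are subgroups $S_t\subseteq E_t$ with*
$$S_t\cong(M_{t+1})_\Gamma,\qquad E_t/S_t\cong M_t^\Gamma,$$
*such that the map $S_t\to E_{t+1}/S_{t+1}$ induced by $jk$ is the norm map of $M_{t+1}$, up to sign.*

*Proof.* For a locally compact $\Gamma$-space $Y$, write $h_t^\Gamma(Y)=K_t^\Gamma(C_0(Y)\otimes A)$ and $h_t(Y)=K_t(C_0(Y)\otimes A)$. The forgetful map $h^\Gamma\to h$ is natural and commutes with boundary maps and Bott isomorphisms.

The closed unit disc is equivariantly contractible. Equivariant Bott periodicity identifies $h_t^\Gamma$ of the open disc with $D_t$. The six-term sequence of the disc and its boundary circle is then the asserted sequence. Here $x$ is the Euler class $1-\tau$ of a character $\tau$, and $j$ is induced by $a\mapsto1\otimes a$.

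If $Y=\Gamma\times Y_0$, then forgetting the action and restricting to $\{1\}\times Y_0$ gives $h_t^\Gamma(Y)\cong h_t(Y_0)$. The image of the forgetful map consists of invariant classes. So, under this identification, the forgetful map is
$$h_t(Y_0)\to h_t(Y)=\bigoplus_{c\in\Gamma}h_t(Y_0),\qquad \xi\mapsto(\alpha_{c*}\xi)_{c\in\Gamma}. \tag{2.1}$$

Apply this to $\Gamma\subset\mathbb T$ and to $U=\mathbb T\setminus\Gamma\cong\Gamma\times(0,1)$, with all arcs oriented counterclockwise. We get $h_t^\Gamma(\Gamma)=M_t$ and $h_t^\Gamma(U)=M_{t+1}$. On the first arc, the boundary map $h_t(\Gamma)\to h_{t+1}(U)$ takes the difference of the two endpoint values. By (2.1), the equivariant boundary map is therefore $\pm(1-\alpha_{g*})$. Let $S_t$ be the image of $h_t^\Gamma(U)\to E_t$. The six-term sequence of $(\mathbb T,\Gamma)$ gives the two isomorphisms.

Finally, $j$ followed by restriction to $\Gamma$ is the forgetful map $D_{t+1}\to M_{t+1}$. So the last map in the statement is computed by applying the nonequivariant version of $k$ to $(\alpha_{c*}\xi)_c\in h_t(U)$. For each arc, the composite
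$$M_{t+1}=h_t(\text{arc})\to h_t(\mathbb T)\xrightarrow{k}M_{t+1}$$
is $\pm\mathrm{id}$. The sign is the same for all arcs, because rotations are homotopic to the identity. The result is $\pm\sum_c\alpha_{c*}\xi$. ∎

**Proof of Theorem A(1).** By (1.1), applied to $\Gamma$, the map $x$ is nilpotent.

Put $\partial=jk$. This is an odd differential on $E$, since $kj=0$. Consider the subcomplexes
$$Z=S\cap\partial^{-1}(S)\ \subseteq\ S'=S+\partial S$$
and the quotient complex $Q=E/S'$. Lemma 2.1 gives $Z_t\cong\hat H^{-1}(\Gamma,M_{t+1})$ and $Q_t\cong\hat H^0(\Gamma,M_t)$. Thus
$$T^{\rm ev}\cong Q_0\oplus Z_0,\qquad T^{\rm odd}\cong Q_1\oplus Z_1.$$

The complex $S'/Z$ is acyclic. Indeed, let $s,s'\in S$ and suppose $s+\partial s'$ is a cycle modulo $Z$. Then $\partial s\in Z\subseteq S$, so $s\in Z$ and the cycle is a boundary modulo $Z$. We obtain a six-term exact sequence
$$\cdots\to H_t(Z)\to H_t(E)\to H_t(Q)\to H_{t+1}(Z)\to\cdots. \tag{2.2}$$

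The cycles of $E$ are $k^{-1}(xD)$, and the boundaries are $j(\ker x)$. Also $jD/j(\ker x)\cong D/(xD+\ker x)\cong xD/x^2D$. This gives exact sequences
$$0\to\operatorname{coker}(x|_{xD_t})\to H_t(E)\to\ker(x|_{xD_{t+1}})\to0. \tag{2.3}$$

If $T^{\rm ev}$ and $T^{\rm odd}$ are both infinite, there is nothing to prove. Suppose $Q_t\oplus Z_t$ is finite for one value of $t$. Then $H_t(E)$ is finite by (2.2). An abelian group with a nilpotent endomorphism having finite kernel or finite cokernel is finite. So (2.3) shows that $xD_0$ and $xD_1$ are both finite.

The kernel and cokernel of an endomorphism of a finite abelian group have equal order. Hence (2.3) gives
$$|H_0(E)|=|H_1(E)|<\infty.$$
Now (2.2) shows that $H_{t+1}(Z)$ and $H_{t+1}(Q)$ are finite. Since $Z_t$ and $Q_t$ are finite, so are $Z_{t+1}$ and $Q_{t+1}$. Using (2.2) once more,
$$\frac{|T^{\rm ev}|}{|T^{\rm odd}|}=\frac{|H_0(Z)|\,|H_0(Q)|}{|H_1(Z)|\,|H_1(Q)|}=\frac{|H_0(E)|}{|H_1(E)|}=1.\qquad∎$$

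**Proof of Theorem A(2).** If a group of order $p$ acts trivially on $M$, then $\hat H^0=M/pM$ and $\hat H^{-1}=M[p]$. So part (1) says that $b_0^p=b_1^p$. If $\dim G>0$, then $G$ contains a circle. Its elements act trivially on K-theory and include elements of every prime order. ∎

For the remaining parts we use the Herbrand quotient $h(\Gamma,M)=|\hat H^0(\Gamma,M)|/|\hat H^{-1}(\Gamma,M)|$. It is multiplicative in short exact sequences and equals $1$ on finite modules [Ser, Ch. VIII, §4]. We write $\mathbb Z_p$ for the $p$-adic integers.

With $\mu$ the Möbius function, put
$$w(e)=\sum_{f\mid e}\mu(e/f)\,f\log f.$$
This is the derivative at $s=1$ of $e^s\prod_{q\mid e}(1-q^{-s})$, where $q$ runs over the primes dividing the integer $e$. Hence $w(1)=0$, and $w(e)>0$ for $e>1$.

**Lemma 2.2.** *Let $\Gamma=\langle g\rangle$ have order $m$. Let $\Lambda=\mathbb Z$, or let $\Lambda=\mathbb Z_p$ with $m$ a power of $p$. If $M$ is a finitely generated $\Lambda[\Gamma]$-module and $\theta_M$ is the character of $M\otimes\mathbb Q$, then $\theta_M$ is integer valued and*
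$$m\log h(\Gamma,M)=\sum_{e\mid m}w(e)\,\theta_M(g^{m/e}).$$

*Proof.* Both $\log h(\Gamma,M)$ and $\theta_M$ are additive and depend only on $M\otimes\mathbb Q$. The cyclotomic polynomials $\Phi_e$, for $e\mid m$, are irreducible over the fraction field of $\Lambda$. So the Grothendieck group of representations over that field is generated by the permutation representations, and it suffices to treat $M=\Lambda[\Gamma/H]$.

For this module, Shapiro's lemma gives $h(\Gamma,M)=|H|$. By Möbius inversion, the right side is $\frac m{|H|}\sum_{e\mid |H|}w(e)=m\log|H|$. ∎

**Proof of Theorem A(4).** Let $H\le G$ be finite, and let $\theta=\theta_{K_0(A)}-\theta_{K_1(A)}$, a virtual character of $H$. For $g\in H$ of order $m>1$, part (1) and Lemma 2.2 give
$$\sum_{e\mid m,\ e>1}w(e)\,\theta(g^{m/e})=0. \tag{2.4}$$
Since $w(m)>0$, induction on $m$ shows that $\theta(g)=0$ for all $g\ne1$. The multiplicity of the trivial representation in $\theta$ is therefore $\theta(1)/|H|=\chi(A)/|H|$. This multiplicity is an integer. ∎

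**Proof of Theorem A(3).** Let $H\le G$ be a finite $p$-group. Let $M$ be an $H$-module with $M/pM$ and $M[p]$ finite. Let $M'$ be its $p$-primary torsion subgroup, and put $M''=M/M'$.

Since $M'[p]$ is finite, $M'$ is the direct sum of a finite group and finitely many copies of $\mathbb Z/p^\infty$. So $M^-=\operatorname{Hom}(M',\mathbb Q/\mathbb Z)$ is a finitely generated $\mathbb Z_p$-module. This duality interchanges $\hat H^0$ and $\hat H^{-1}$.

The group $M''$ has no $p$-torsion, and $M''/pM''$ is finite. So its $p$-adic completion $M^+$ is a finitely generated free $\mathbb Z_p$-module. The map $M''\to M^+$ is an isomorphism modulo $p$ between groups without $p$-torsion. Its kernel and cokernel are therefore uniquely $p$-divisible, and it induces isomorphisms on the Tate cohomology of $p$-groups.

Consequently, for every cyclic $\Gamma\le H$,
$$h(\Gamma,M)=\frac{h(\Gamma,M^+)}{h(\Gamma,M^-)},\qquad \dim M/pM-\dim M[p]=\operatorname{rank}_{\mathbb Z_p}M^+-\operatorname{rank}_{\mathbb Z_p}M^-.$$
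Apply this to $M_i=K_i(A)$, and set $\theta=\theta_{M_0^+}-\theta_{M_0^-}-\theta_{M_1^+}+\theta_{M_1^-}$. Then $\theta(1)=b_0^p(A)-b_1^p(A)$. Part (1) and Lemma 2.2 again give (2.4), so $|H|$ divides $\theta(1)$ as before. ∎

## 3. Proof of Theorem C

We regard $KK^G$ as an $R(G)$-linear triangulated category with countable direct sums and an exact tensor product [MN]. Morphisms are composed from right to left, and $\mathrm{id}_B$ is the identity of $B$ in $KK^G$.

The next lemma is a form of the Atiyah–Segal completion theorem; compare [AK2]. We include a proof, using induction through representation spheres as in [AHJM].

**Lemma 3.1.** *For each compact Lie group $G$ and each $k\geq1$ there is $j=j(G,k)$ with the following property. If $I(G)^k\cdot\mathrm{id}_B=0$, then $B\to C(G^{*j})\otimes B$ has a left inverse in $KK^G$.*

*Proof.* For a compact metrizable $G$-space $X$, let $cX=(X\times[0,\infty))/(X\times\{0\})$. Let $e_X\colon C_0(cX)\to\mathbb C$ be evaluation at the vertex. Since $C_0(cX)$ is the mapping cone of $\mathbb C\to C(X)$,
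$$B\to C(X)\otimes B\ \text{ has a left inverse}\iff e_X\otimes\mathrm{id}_B=0. \tag{3.1}$$
Write $e^j=e_{G^{*j}}$. Since $c(X*Y)\cong cX\times cY$, we have $e^{i+j}=e^i\otimes e^j$. Call $B$ *nilpotent* if $e^j\otimes\mathrm{id}_B=0$ for some $j$.

*Step 1: the nilpotent objects form a thick subcategory.* Closure under suspensions and retracts is clear. Let $B'\xrightarrow{a}B\xrightarrow{b}B''$ be part of an exact triangle, with $e^i\otimes\mathrm{id}_{B'}=0$ and $e^j\otimes\mathrm{id}_{B''}=0$. Then $b(e^j\otimes\mathrm{id}_B)=0$, so $e^j\otimes\mathrm{id}_B=af$ for some morphism $f$ into $B'$. Hence
$$e^{i+j}\otimes\mathrm{id}_B=e^i\otimes af=a\,(e^i\otimes\mathrm{id}_{B'})(\mathrm{id}\otimes f)=0.$$

*Step 2: if $I(G)^k\cdot\mathrm{id}_B=0$, then $B$ is nilpotent.* This is clear for $G=1$. By induction on the dimension and the number of components, assume it for all proper closed subgroups $H<G$.

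The $I(G)$-adic and $I(H)$-adic topologies on $R(H)$ agree [Seg, Corollary 3.9]. So a power of $I(H)$ annihilates the identity of $B$ in $KK^H$. By induction, $B\to C(H^{*j})\otimes B$ has a left inverse in $KK^H$ for some $j$. This map factors through $C(G^{*j})\otimes B$, so (3.1) shows that $e^j\otimes\mathrm{id}_B$ restricts to zero in $KK^H$. Restriction to $H$ followed by induction to $G$ is the functor $C(G/H)\otimes-$. Thus $C(G/H)\otimes B$ is nilpotent.

Let $V$ be a nontrivial irreducible representation of $G$, and let $X$ be the unit sphere of $V^{\oplus k}$. Under Bott periodicity, $e_X$ is the $k$-th power of the Euler class of $V$, and so lies in $I(G)^k$. By (3.1), $B$ is a retract of $C(X)\otimes B$.

The sphere $X$ is a finite $G$-CW complex [Il] without fixed points. Its skeletal filtration puts $C(X)\otimes B$ in the thick subcategory generated by the objects $C(G/H)\otimes B$ with $H\neq G$. Step 1 now shows that $B$ is nilpotent.

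*Step 3: uniformity.* Suppose that for every $j$ there is $B_j$ with $I(G)^k\cdot\mathrm{id}_{B_j}=0$ and $e^j\otimes\mathrm{id}_{B_j}\ne0$. Put $B=\bigoplus_jB_j$. Since $KK^G(B,B)=\prod_jKK^G(B_j,B)$, we have $I(G)^k\cdot\mathrm{id}_B=0$. By Step 2, $e^j\otimes\mathrm{id}_B=0$ for some $j$. The same then holds for the retract $B_j$, a contradiction. ∎

A *unital cocycle embedding* $(\psi,v)\colon(B,\beta)\to(A,\alpha)$ consists of a unital injective homomorphism $\psi$ and a continuous unitary $\alpha$-cocycle $v$ with $\operatorname{Ad}(v_g)\alpha_g\psi=\psi\beta_g$. It has a class in $KK^G(B,A)$, compatibly with composition. We use the following case of [GS, Theorems 5.6 and 5.8].

**Theorem 3.2 (Gabe–Szabó).** *Let $G$ be a compact Lie group, $B$ a unital exact $G$-algebra, and $\alpha$ an isometrically shift-absorbing action on a unital Kirchberg algebra $A$.*

- *(a) Every element of $KK^G(B,A)$ that sends $[1_B]\in K_0^G(B)$ to $[1_A]\in K_0^G(A)$ is the class of a unital cocycle embedding.*
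- *(b) If unital cocycle embeddings $(\psi,v)$ and $(\psi',v')$ have the same class, then there is a continuous path of unitaries $u_t\in A$ with $u_t\psi(b)u_t^*\to\psi'(b)$ for all $b\in B$, and $u_tv_g\alpha_g(u_t)^*\to v'_g$ uniformly in $g$.*

**Proof of Theorem C.** Suppose $I(G)^k\cdot\mathrm{id}_A=0$. Put $j=j(G,k)$ and $X=G^{*j}$. By Lemma 3.1, the map $\iota\colon A\to C(X)\otimes A$ has a left inverse $\kappa$ in $KK^G$. Since $\iota$ is unital, $\kappa$ sends $[1]$ to $[1]$.

By Theorem 3.2(a), $\kappa$ is the class of a unital cocycle embedding $(\psi,v)\colon C(X)\otimes A\to A$. Then $(\psi\iota,v)$ has the same class as $(\mathrm{id},1)$. By Theorem 3.2(b), there are unitaries $u_t\in A$ with
$$u_t\psi(1\otimes a)u_t^*\to a\quad(a\in A),\qquad w_{t,g}:=u_tv_g\alpha_g(u_t)^*\to1\ \text{ uniformly in }g.$$
Define unital homomorphisms $Q_t\colon C(X)\to A$ by $Q_t(f)=u_t\psi(f\otimes1)u_t^*$. They are asymptotically central, because $Q_t(f)$ commutes with $u_t\psi(1\otimes a)u_t^*$. They are asymptotically equivariant, because
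$$Q_t(g\cdot f)=w_{t,g}\,\alpha_g(Q_t(f))\,w_{t,g}^*.$$
Hence $\dim^c_{\rm Rok}(\alpha)\le j(G,k)-1$.

Conversely, suppose $\dim^c_{\rm Rok}(\alpha)<\infty$. By [AK1, §2], $A$ is a retract in $KK^G$ of $C(X)\otimes A$ for some $X=G^{*j}$. The ring map $R(G)\to KK^G(C(X),C(X))$ factors through $K^0_G(X)$, which is annihilated by $I(G)^j$ [AS, §2]. So $I(G)^j\cdot\mathrm{id}_A=0$. ∎

## 4. Constructing actions

Fix a finite group $G$ of order $n\ge2$. Write $R=R(G)$ and $I=I(G)$, and put $N=n!$. Let $\rho\in R$ be the regular representation, so that $\dim\rho=n$ and $I\rho=0$.

Call a $G$-module *semifree* if it has the form $P=F\oplus L$, where $F$ is a countable free abelian group with trivial action and $L$ is a countable free $\mathbb Z[G]$-module. For such $P$,
$$\hat H^{-1}(G,P)=0=H^1(G,P),\qquad \hat H^0(G,P)=F/nF.$$
A *semifree presentation* of $M$ is an exact sequence $0\to P'\to P''\to M\to0$ with $P'$ and $P''$ semifree. It yields a surjection $(P'')^G\to M^G$ and an exact sequence
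$$0\to\hat H^{-1}(G,M)\to F'/nF'\to F''/nF''\to\hat H^0(G,M)\to0. \tag{4.1}$$

For an abelian group $T$ with $nT=0$ and a prime $p\mid n$, put $r_p(T)=\dim_{\mathbb F_p}\big((n/p)T\big)$.

**Theorem 4.1.** *There is a constant $d(G)$ with the following property. Let $M_0,M_1$ be $G$-modules with semifree presentations, and let $\xi\in M_0^G$. Suppose that*
$$r_p\big(T^{\rm ev}(G,M_*)\big)=r_p\big(T^{\rm odd}(G,M_*)\big)\quad\text{for every prime }p\mid n. \tag{4.2}$$
*Then there is an action $\alpha$ of $G$ on a unital UCT Kirchberg algebra $A$ with $\dim^c_{\rm Rok}(\alpha)\le d(G)$ and an equivariant isomorphism $(K_0(A),[1],K_1(A))\cong(M_0,\xi,M_1)$.*

Realizing actions on K-theory from permutation presentations goes back to Spielberg [Sp] and Katsura [Ka2]. The additional step here is to find a second differential, congruent modulo $n$ to the given one, whose homology has bounded exponent. We glue the two differentials using $\rho$. The given one then controls ordinary K-theory, while the second controls the action of $I$.

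### 4.1. A second differential

Choose semifree presentations $0\to P_i'\to P_i''\to M_i\to0$. Place the presentation of $M_0$ in degrees $(1,0)$ and that of $M_1$ in degrees $(2,1)$. Their direct sum is a complex
$$P_2\xrightarrow{\partial_2}P_1\xrightarrow{\partial_1}P_0,\qquad H_0=M_0,\quad H_1=M_1,\quad H_2=0.$$
Write $P_i=F_i\oplus L_i$, and let $\partial_i^F\colon F_i\to F_{i-1}$ be the corresponding block of $\partial_i$. Then $(F/nF,\partial^F)$ is the complex $\hat H^0(G,P_\bullet)$.

**Lemma 4.2.** *Assume (4.2). After adding to $P_\bullet$ a contractible complex of countable free abelian groups with trivial action, in degrees $0,1,2$, there are maps $\delta_i\colon F_i\to F_{i-1}$ and $s_i\colon F_i\to F_{i+1}$ with*
$$\delta\equiv\partial^F\pmod n,\qquad\delta^2=0,\qquad\delta s+s\delta=N.$$

*Proof.* Call a complex over a ring $\Lambda$ *diagonal* if it is a countable direct sum of complexes $\Lambda\xrightarrow{a}\Lambda$, each in degrees $(1,0)$ or $(2,1)$. Let $W$ be the diagonal complex over $\mathbb Z$ with infinitely many summands in each of the two positions and with every $a=1$. Replace $P_\bullet$ by $P_\bullet\oplus W$.

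*Step 1: $F/nF$ is isomorphic to a diagonal complex over $\mathbb Z/n$.* Let $q=p^l$ be a maximal prime power dividing $n$, and let $\Lambda=\mathbb Z/q$.

Every map $\phi$ of free $\Lambda$-modules has the form $\mathrm{id}\oplus p\phi'$ in suitable bases. To see this, choose bases modulo $p$ in which $\phi$ is $\mathrm{id}\oplus0$. Since $p$ is nilpotent, any lifts of these bases are bases, and the upper left block of $\phi$ is invertible. Block row and column operations give the stated form. Iterating $l$ times shows that
$$\phi\ \cong\ \Big(\text{a direct sum of maps }\Lambda\xrightarrow{p^j}\Lambda,\ 0\le j<l\Big)\ \oplus\ \Big(\Lambda^{(a)}\xrightarrow{0}\Lambda^{(c)}\Big). \tag{4.3}$$
Here $a=\dim p^{l-1}\ker\phi$ and $c=\dim p^{l-1}\operatorname{coker}\phi$.

The complex $F/qF$ is the direct sum of $W/qW$ and two maps $\phi_0,\phi_1$ coming from the two presentations. By (4.1), their numbers in (4.3) are
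$$a_i=r_p(\hat H^{-1}(G,M_i)),\qquad c_i=r_p(\hat H^0(G,M_i)).$$
The two zero summands together have ranks $a_1$, $c_1+a_0$, $c_0$ in degrees $2,1,0$. Condition (4.2) says that $c_1+a_0=c_0+a_1$. So these summands form a diagonal complex with zero differential.

Thus $F/qF$ is diagonal. Because of $W$, it has infinitely many summands in each position. The Chinese remainder theorem combines these decompositions, for the different $q$, into one over $\mathbb Z/n$.

*Step 2: lifting.* Represent the diagonal entries by integers in $\{1,\dots,n\}$. This gives a diagonal complex $(\tilde F,\tilde\delta)$ over $\mathbb Z$ and an isomorphism of complexes $\bar u\colon F/nF\to\tilde F/n\tilde F$. Every diagonal entry divides $N$, so multiplication by $N$ is null-homotopic on $\tilde F\oplus W$.

We claim that $\bar u_i\oplus1$ lifts to an isomorphism $u_i\colon F_i\oplus W_i\to\tilde F_i\oplus W_i$. All these groups are free of countably infinite rank. Identify $\tilde F_i$ with $F_i$, and $W_i$ with a countably infinite sum of copies of $F_i$. With $v=\bar u_i$,
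$$v\oplus1\oplus1\oplus\cdots=(v\oplus v^{-1}\oplus v\oplus v^{-1}\oplus\cdots)(1\oplus v\oplus v^{-1}\oplus v\oplus\cdots),$$
and
$$\begin{pmatrix}v&0\\0&v^{-1}\end{pmatrix}=\begin{pmatrix}1&v\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-v^{-1}&1\end{pmatrix}\begin{pmatrix}1&v\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Endomorphisms of $F_i/nF_i$ lift to $F_i$, so each of the four factors lifts to an automorphism. This proves the claim.

Add $W$ to $P_\bullet$ once more, and transport the differential and null-homotopy of $\tilde F\oplus W$ through the $u_i$. The resulting $\delta$ and $s$ have the required properties. ∎

### 4.2. Realization in $KK^G$

Let $\mathfrak B^G$ be the class of $G$-algebras that are $KK^G$-equivalent to an action on a type I algebra. It is closed under suspensions, cones and countable direct sums [DEM, §3]. Idempotents therefore split in $\mathfrak B^G$ [Ne, Proposition 1.6.8].

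**Lemma 4.3.** *There is $k=k(G)$ such that, under the hypotheses of Theorem 4.1, some $B\in\mathfrak B^G$ has the following properties:*

- *$K_i(B)\cong M_i$ as $G$-modules, for $i=0,1$;*
- *$\xi$ lies in the image of $K_0^G(B)\to K_0(B)$;*
- *$I^k\cdot\mathrm{id}_B=0$.*

*Proof. Step 1: morphisms.* To a semifree module $P=F\oplus L$ with chosen bases, associate $\mathbf P=\mathbf F\oplus\mathbf L$. Here $\mathbf F$ is a $c_0$-sum of copies of $\mathbb C$ and $\mathbf L$ is a $c_0$-sum of copies of $C(G)$, so that $K_0(\mathbf P)=P$ and $K_1(\mathbf P)=0$.

We have $KK^G(\mathbb C,-)=K_0^G$ and $KK^G(C(G),-)=K_0$. Both functors commute with direct sums, and the forgetful map identifies $K_0^G(\mathbf L)$ with $L^G$. Direct sums in the first variable become products. It follows that $K_0$ gives bijections
$$KK^G(\mathbf L,\mathbf P')\cong\operatorname{Hom}_G(L,P'),\qquad KK^G(\mathbf F,\mathbf L')\cong\operatorname{Hom}_G(F,L').$$
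These groups are annihilated by $I$, since $K_0(yf)=\dim(y)K_0(f)$ for $y\in R$. The remaining block is
$$KK^G(\mathbf F,\mathbf F')=\operatorname{Hom}(F,F'\otimes R),$$
on which $K_0$ is induced by $\dim\colon R\to\mathbb Z$.

Consequently, for $f\in KK^G(\mathbf P,\mathbf P')$,
$$K_0(f)=0\ \text{ and }\ If=0\quad\Longrightarrow\quad f=0. \tag{4.4}$$
Indeed, only the block $\mathbf F\to\mathbf F'$ can be nonzero, and each of its entries $r$ satisfies $r\in I$ and $Ir=0$. Then $r^2=0$, and taking characters gives $r=0$.

*Step 2: gluing the differentials.* Take $P_\bullet,\delta,s$ from Lemma 4.2. Regard $\delta$ and $s$ as morphisms between the $\mathbf P_i$, with all other blocks zero. Let $f_i\colon\mathbf P_i\to\mathbf P_{i-1}$ be the unique morphism with $K_0(f_i)=\partial_i$ whose block $\mathbf F_i\to\mathbf F_{i-1}$ is
$$\delta_i+\rho\,\frac{\partial_i^F-\delta_i}{n}.$$

For $y\in I$ we have $yf_i=y\delta_i$, and hence $yf_1f_2=y\delta_1\delta_2=0$. Also $K_0(f_1f_2)=0$. By (4.4), $f_1f_2=0$. Since $y\cdot\mathrm{id}_{\mathbf L_i}=0$, we also have
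$$f(ys)+(ys)f=y(\delta s+s\delta)=Ny\cdot\mathrm{id}_{\mathbf P_\bullet}\qquad(y\in I). \tag{4.5}$$

*Step 3: totalization.* Choose an exact triangle
$$U\xrightarrow{v}\mathbf P_1\xrightarrow{f_1}\mathbf P_0\to U[1].$$
Since $f_1f_2=0$, there is $\tilde f\colon\mathbf P_2\to U$ with $v\tilde f=f_2$. Choose an exact triangle
$$\mathbf P_2\xrightarrow{\tilde f}U\to V\to\mathbf P_2[1],$$
and put $B_0=V[1]\in\mathfrak B^G$.

The first triangle gives $K_0(U)=\ker\partial_1$ and $K_1(U)=M_0$. The map $K_0(\tilde f)$ is $\partial_2$, which is injective. The second triangle therefore gives $K_i(B_0)=M_i$ as $G$-modules.

The morphism $\mathbf P_0\to U[1]\to B_0$ induces the quotient map $P_0\to M_0$. Both maps in $K_0^G(\mathbf P_0)\to P_0^G\to M_0^G$ are onto. So $\xi$ lifts to $K_0^G(B_0)$.

Now apply the functor $\mathcal F=KK^G_*(V,-)$. Let $\mathcal H_i$ be the homology of the complex $\mathcal F(\mathbf P_\bullet)$ at position $i$. By (4.5), $NI$ annihilates each $\mathcal H_i$. Ignoring degree shifts, the two triangles give exact sequences of $R$-modules
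$$\mathcal H_0\to\operatorname{coker}\mathcal F(\tilde f)\to\mathcal H_1\to0,\qquad 0\to\operatorname{coker}\mathcal F(\tilde f)\to\mathcal F(V)\to\mathcal H_2.$$
Thus the ideal $J=N^3I^3$ annihilates $\mathcal F(V)$. In particular $J\cdot\mathrm{id}_{B_0}=0$.

*Step 4: removing the factor $N^3$.* The ring $R/N^3R$ is finite, so the powers of the image $\bar I$ of $I$ stabilize. Choose $c\ge1$ with $\bar I^c=\bar I^{c+1}$. The finitely generated idempotent ideal $\bar I^c$ is generated by an idempotent, which is the image of some $e\in I$. Then $(1-e)I^c\subseteq N^3R$.

Put $k=c+3$, which depends only on $G$. Then $(1-e)I^k\subseteq J$, and in particular $e^k\equiv e^{k+1}\pmod J$. So $\varepsilon=1-e^k$ satisfies
$$\varepsilon^2\equiv\varepsilon\pmod J,\qquad \varepsilon I^k\subseteq J,\qquad\dim\varepsilon=1.$$

Therefore $\varepsilon\cdot\mathrm{id}_{B_0}$ is an idempotent. Let $B\in\mathfrak B^G$ be its image. Then $I^k\cdot\mathrm{id}_B=0$. Since $\dim\varepsilon=1$, the projection $B_0\to B$ is an isomorphism on ordinary K-theory. It carries the lift of $\xi$ to a lift in $K_0^G(B)$. ∎

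**Proof of Theorem 4.1.** Take $B$ from Lemma 4.3. Every action of a finite group on a nuclear C\*-algebra is $KK^G$-equivalent to a pointwise outer action on a stable Kirchberg algebra ([Me]; [GS, Theorem D]). So we may assume that $B$ is a Kirchberg algebra with a pointwise outer action. It satisfies the UCT, being $KK$-equivalent to a type I algebra.

Let $B'=B\otimes\mathcal K(\ell^2G)$ with the diagonal action. Its fixed point algebra is isomorphic to $B\rtimes G$, which is simple and purely infinite [KiKu, Lemma 10]. By the Green–Julg theorem, every class in $K_0^G(B)$ is therefore represented by a nonzero invariant projection in $B'$. Choose such a projection $q$ representing a lift of $\xi$.

The corner $A=qB'q$ is a unital UCT Kirchberg algebra, equivariantly Morita equivalent to $B$. Its action $\alpha$ is pointwise outer, since outerness passes to full invariant corners. We have $(K_0(A),[1],K_1(A))\cong(M_0,\xi,M_1)$ equivariantly, and $I^{k(G)}\cdot\mathrm{id}_A=0$. By the bound in the proof of Theorem C,
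$$\dim^c_{\rm Rok}(\alpha)\le d(G):=j(G,k(G))-1.\qquad∎$$

## 5. Proofs of Theorem B and Corollary D

**Proof of Theorem B.** We may assume $n=|G|\ge2$. Necessity in (1), (2) and (3) follows from Theorem A(4), A(1) and A(2), respectively.

For sufficiency, we equip $M_i=K_i(A)$ with $G$-module structures that fix $\xi=[1]$ and satisfy the hypotheses of Theorem 4.1. By the Kirchberg–Phillips theorem [Ph], every isomorphism of the invariants $(K_0,[1],K_1)$ of unital UCT Kirchberg algebras lifts to an isomorphism of algebras. This transfers the action from Theorem 4.1 to $A$.

(1) Write $K_i(A)=\mathbb Z^{m_i}\oplus T_i$ with $T_i$ finite, and let $m=\min(m_0,m_1)$. Since $n$ divides $m_0-m_1$, we can identify $K_i(A)$ with
$$M_i=\mathbb Z^m\oplus\mathbb Z[G]^{(m_i-m)/n}\oplus T_i,$$
where $G$ acts trivially on $\mathbb Z^m$ and on $T_i$.

If $m_0=m$, then $[1]$ is fixed. If $m_0>m$, the free component of $[1]$ is a multiple of a primitive vector. The group $GL_{m_0}(\mathbb Z)$ is transitive on primitive vectors. So we can choose the identification to make this component a multiple of $\sum_g g$ in one copy of $\mathbb Z[G]$. Again $[1]$ is fixed.

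Countable trivial modules and countable free modules have semifree presentations. Moreover,
$$T^{\rm ev}\cong(\mathbb Z/n)^m\oplus T_0/nT_0\oplus T_1[n],\qquad T^{\rm odd}\cong(\mathbb Z/n)^m\oplus T_1/nT_1\oplus T_0[n].$$
These groups are isomorphic, because $T/nT\cong T[n]$ for finite $T$. So (4.2) holds.

(2) By Katsura's theorem [Ka1, Theorem 1.4], every module over a finite cyclic group is the cokernel of an injection of permutation modules. For a countable module, these can be taken countable [Ka1, §1]. When $n=p$ is prime, countable permutation modules are semifree, and $r_p(T)=\dim_{\mathbb F_p}T$. So (4.2) is exactly the assumed equality.

(3) Give $M_i=K_i(A)$ the trivial action, and present it by countable free abelian groups with trivial action. Fix a maximal prime power $p^l$ dividing $n$. Put the presentation of $M_i$ modulo $p^l$ in the form (4.3), with numbers $a_i,c_i$. Let $t_i$ count its summands $p^j$ with $0<j<l$.

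Modulo $p$, the presentation map has kernel $M_i[p]$ and cokernel $M_i/pM_i$. So $\dim M_i[p]=t_i+a_i$ and $\dim M_i/pM_i=t_i+c_i$. Therefore
$$b_0^p(A)=t_0+t_1+c_0+a_1,\qquad b_1^p(A)=t_0+t_1+c_1+a_0.$$
The number $t_0+t_1$ is zero if $l=1$, and is finite by hypothesis if $l\ge2$. Cancelling it from $b_0^p(A)=b_1^p(A)$ gives $c_0+a_1=c_1+a_0$, which is (4.2). ∎

**Proof of Corollary D.** (1) Suppose a prime $p$ dividing $|G|$ has finite multiplicity in the supernatural number of $D$. Then $(b_0^p,b_1^p)=(1,0)$ for both $D$ and $D\otimes\mathcal O_\infty$, and Theorem A(3) excludes an action with $\dim^c_{\rm Rok}<\infty$.

If there is no such prime, then $D$ absorbs $M_{|G|^\infty}$. The infinite tensor power of conjugation by the regular representation then gives a Rokhlin action on each algebra. In this case every action with $\dim^c_{\rm Rok}<\infty$ has the Rokhlin property, by the result of [GL, Sz] quoted in §1.1.

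(2) Every nontrivial compact Lie group contains a nontrivial finite subgroup. Apply Theorem A(4).

(3) These are unital UCT Kirchberg algebras whose K-groups are the cokernel and kernel of a square integer matrix. So $\chi=0$, and Theorem B(1) applies. ∎
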